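\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\obl}{\mathsf{obl}}
\newcommand{\eps}{\epsilon}

\title{Optimal Uniformity Testing with a Confused Collector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{confused collector} cuts each edge of the $n$-vertex path or cycle with probability $\rho$, and reports for each sample point only a representative of its component. Ferreira Pinto Jr.\ and Harms tested uniformity in this model with $\widetilde O(\sqrt n/(\rho^{3/2}\eps^2))$ samples and no label queries, for $\rho\ge\widetilde\Omega((\eps^4n)^{-1/5})$.

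We prove that the zero-query sample complexity is $\Theta(\sqrt n/(\rho^{3/2}\eps^2))$ for all $\rho\ge(\eps^4n)^{-1/5}$, and that this formula stops being optimal just below that range. For testers that only compare labels for equality, we find the smallest usable resolution, $\Theta((\eps^2n)^{-1/3})$, and the sample complexity above it up to logarithmic factors. For general zero-query testers and $\eps\ge n^{-1/4}$, the smallest usable resolution is $\Theta((\eps n\log n)^{-1/2})$.

With queries, the smallest usable resolution is $\Theta(1/(\eps n))$, and the sample complexity above it is $\Theta(\sqrt n/(\rho\eps^2)+1/(\rho\eps)^2)$.
\end{abstract}

\section{Introduction}

We study how to decide whether an unknown distribution is uniform, when the sample was recorded by someone who cannot tell certain neighbouring elements apart. Ferreira Pinto Jr.\ and Harms \cite{FH23,FH24} call such a source a \emph{confused collector}. One of their examples is the dating of fossils, where two years can be told apart only if a chance event has marked the rock between them. The same confusions affect every sample point, so a larger sample does not average them away.

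\medskip\noindent\textbf{The Model.}
We use the random clustering model of \cite{FH24}. Let $G$ be the path or cycle on $[n]$. Each edge is \emph{cut} independently with probability $\rho$, the \emph{resolution}. The resulting components are the \emph{cells}, and each cell gets an independent, uniformly random representative, its \emph{label}. A sample is the label of the cell of a point drawn from the input distribution $\mu$. A \emph{label query} returns the label of a chosen vertex.

A tester knows $G,\rho,\eps$. It must accept the uniform distribution $\nu$, and reject every $\mu$ that is \emph{far}, meaning at total variation (TV) distance more than $\eps$ from $\nu$. It may err with probability $1/10$, taken over the clustering as well as the sample. Our lower bounds hold even for error $1/3$.

Call a zero-query tester \emph{oblivious} if it uses only which sample points have equal labels. Such a tester works however the representatives are chosen. The zero-query tester of \cite{FH24} is oblivious. We write
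\[
 m_\obl\ \ge\ m_0\ \ge\ m_Q
\]
for the optimal sample complexities of oblivious testers, zero-query testers, and testers with unlimited queries. The value is $\infty$ if there is no tester. Throughout, $n$ exceeds an absolute constant and $1/n\le\eps\le1/100$; upper bounds for larger $\eps$ follow by monotonicity. We write $C$ and $c$ for sufficiently large and sufficiently small positive absolute constants, and put
\[
 M:=\frac{\sqrt n}{\rho^{3/2}\eps^2}.
\]

\noindent\textbf{Results and Organization.}
Part I (Section~\ref{sec:zero}) concerns testers without queries, and Part II (Section~\ref{sec:queries}) concerns testers with queries. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Tester & Smallest usable $\rho$ & Sample complexity\\ \hline
Oblivious & $\Theta((\eps^2n)^{-1/3})$ & $\widetilde\Theta(\min\{M,\ n+\sqrt n/(\rho\eps^2)\})$\\
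Zero queries & $\Theta((\eps n\log n)^{-1/2})$ & $\Theta(M)$ for $\rho\ge(\eps^4n)^{-1/5}$\\
With queries & $\Theta((\eps n)^{-1})$ & $\Theta(\sqrt n/(\rho\eps^2)+1/(\rho\eps)^2)$
\end{tabular}
\caption{Summary of results, stated for $\eps\ge n^{-1/4}$.}\label{tab}
\end{table}

\subsection{Part I: Testing Without Queries}

\subsubsection{Results}

The main theorem of \cite{FH24} gives $m_0=O(M\log^2n)$ when $\rho\ge C(\eps^4n)^{-1/5}\log^{4/5}n$. We remove both logarithmic factors and prove a matching lower bound.

\begin{theorem}[Main theorem]\label{thm:main}
If $\rho\ge(\eps^4n)^{-1/5}$, then $m_0$ and $m_\obl$ are both $\Theta\left(\frac{\sqrt n}{\rho^{3/2}\eps^2}\right)$.
\end{theorem}

Ferreira Pinto Jr.\ and Harms ask whether zero-query testers exist beyond their range, especially where far more than $n$ samples are needed. They do, and we determine what oblivious testers can achieve.

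\begin{theorem}\label{thm:obl}
Let $M^*:=\min\{M,\ n+\sqrt n/(\rho\eps^2)\}$.
\begin{enumerate}
\item If $\rho^3\eps^2n\ge C$, then $M^*/\log^{O(1)}n\le m_\obl\le O(M^*)$.
\item If $\rho^3\eps^2n\le c$ and $\rho\le1/2$, then $m_\obl=\infty$.
\item If $\rho^3\eps^4n\ge C$, then $m_\obl=O\left(M/\log\left(2+\frac1{\rho^5\eps^4n}\right)\right)$.
\end{enumerate}
\end{theorem}

By the third item, the range in Theorem~\ref{thm:main} is the right one: just below it, $o(M)$ samples suffice. When the first item applies and $\sqrt n/(\rho\eps^2)\ge n$, its upper bound is optimal up to a constant even among testers with queries, by Theorem~\ref{thm:queries}.

A tester that looks at the positions of the labels can work at a lower resolution.

\begin{theorem}\label{thm:threshold}
If $\rho^2\log(2/\rho)\,\eps n\ge C$ and $\rho\eps^2n\ge C$, then $m_0=O(n^2/\eps^2)$. If $\rho^2\log(2/\rho)\,\eps n\le c$, then $m_0=\infty$. In particular, for $\eps\ge n^{-1/4}$, zero-query testing becomes possible at $\rho=\Theta((\eps n\log n)^{-1/2})$.
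\end{theorem}

\subsubsection{Proof Overview}

The tester of \cite{FH24} counts collisions. Ours counts distinct labels. The expectation of this count is a concave function of $\mu$, and its variance can be bounded with no assumption on $\mu$. The gap in expectation comes from a simple observation: if a vertex has the wrong mass, then so does one of any two intervals that differ by that vertex. With more than $n$ samples, we also check that light cells have masses that are multiples of $1/n$.

For the lower bound in Theorem~\ref{thm:main}, the difficulty is that short cells carry too much information. We show that the tester cannot recognize them, because it can locate a cut only as lying somewhere between two sample points.

For Theorem~\ref{thm:obl} we need a different hard instance. We view the edges as marks on a line whose length measures probability mass. Moving every mark slightly makes $\mu$ far. We cancel the visible effect of this by deleting and duplicating a few marks in correlated pairs.

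\subsection{Part II: Testing With Queries}

It was shown in \cite{FH24} that $m_Q=O(\sqrt n/(\rho\eps^2))$ when $\rho\ge C(\eps n)^{-1/4}$, by testing only the singleton cells. At lower resolution there may be no singletons, so we use all cells, with weights that favour short ones.

\begin{theorem}\label{thm:queries}
If $\rho\eps n\ge C$, then $m_Q=\Theta\left(\frac{\sqrt n}{\rho\eps^2}+\frac1{\rho^2\eps^2}\right)$, and $O(\rho n\log n)$ queries suffice. If $\rho\eps n\le1/10$, then $m_Q=\infty$.
\end{theorem}

In the range of Theorem~\ref{thm:main}, queries therefore save a factor of exactly $\Theta(\rho^{-1/2})$.

\subsection{Discussion and Open Problems}

\noindent\textbf{Related work.}
To our knowledge, the bounds of \cite{FH23,FH24} were the best known, and no lower bound depending on $\rho$ had been proved. Several of our tools come from the standard model. Coincidence statistics and random paired perturbations appear in \cite{Pan08}. Strong convexity is used to obtain a gap in expectation in \cite{DGPP18}. The statistic in Part II is a weighted chi-squared statistic as in \cite{VV17}, and the lower bound there uses the second-moment method \cite{IS03}. Saving a logarithm with polynomials, and matching moments by duality, are familiar from support size estimation \cite{WY19}. Whether probabilities are multiples of $1/n$ has been studied as \emph{grainedness} testing; see \cite{CSY25}.

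\medskip\noindent\textbf{Questions.}
We do not determine $m_0$ everywhere. Between the threshold of Theorem~\ref{thm:threshold} and $\rho=(\eps^4n)^{-1/5}$, our bounds for testers that use the positions of labels can differ polynomially. The logarithmic factors in Theorem~\ref{thm:obl} also remain open, as does the zero-query threshold for very small $\eps$.

\section{Preliminaries}

\subsection{General Notation}

Logarithms are natural, $a\lesssim b$ means $a=O(b)$, and $\eta:=1-\rho$. We use that $\eta^{\ell-1}\ge1/e$ for $\ell\le1/\rho$, and that $\eta\ge4^{-\rho}$ for $\rho\le1/2$. Put $x_i:=n\mu(i)$ and $z_i:=x_i-1$, and write $x[I]$ and $z[I]$ for sums over a set $I$. Then $\mu$ is far exactly when $\|z\|_1>2\eps n$, or equivalently $\sum_i(-z_i)^+>\eps n$.

Sampling at \emph{rate} $\lambda$ means taking $\Poi(\lambda n)$ samples. Vertex $i$ is then drawn $T_i\sim\Poi(\lambda x_i)$ times, independently, and we put $X_I:=\sum_{i\in I}T_i$. A test at rate $\lambda\ge1/n$ can be run with $O(\lambda n)$ samples and extra error $1/100$. Conversely, a tester with $m\ge1$ samples can be run at rate $30m/n$ with extra error $1/25$. So to prove a lower bound of $\Omega(\lambda n)$, it suffices to give a random far $\mu$ for which the tester's view at rate $\lambda$ is within TV distance $1/4$ of its view under $\nu$.

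\subsection{Notation for Random Clusterings}

Edge $e$ joins $e$ and $e+1$ modulo $n$. The path lacks edge $n$, but in proofs of upper bounds we toss a coin for that edge too. An \emph{arc} is a set of $\ell$ cyclically consecutive vertices, where $1\le\ell<n$. Let $\cC$ be the set of arcs whose two boundary edges are cut and whose inner edges are not. Then
\[
 \bP[I\in\cC]=\rho^2\eta^{|I|-1},\qquad \E|\cC|\le\rho n.
\]
On both graphs, at most one member of $\cC$ is not a cell, and at most two cells are not in $\cC$. Hence the sums of $f(X_I)$ over cells and over $\cC$ differ by at most $3\|f\|_\infty$. We give every arc an independent uniform vertex $r_I\in I$, which is its label if it is a cell.

\begin{lemma}\label{lem:var}
Let $(W_a)$ be finitely many nonnegative random variables, and let $\sim$ be a reflexive symmetric relation such that $W_a$ and $W_b$ are independent when $a\not\sim b$. Suppose that, in every outcome, each $a$ with $W_a\ne0$ is related to at most three $b$ with $W_b\ne0$. Then $\Var\sum_aW_a\le3\,\E\sum_aW_a^2$.

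In particular, if $\xi_I$ is a real function of $(I,X_I,r_I)$, then $\Var\sum_{I\in\cC}\xi_I\le6\,\E\sum_{I\in\cC}\xi_I^2$.
\end{lemma}
\begin{proof}
The variance is at most $\E\sum_{a\sim b}W_aW_b$. Apply $2W_aW_b\le W_a^2+W_b^2$ to the nonzero terms. For the second statement, relate two arcs if they intersect or are joined by an edge, and treat the positive and negative parts of $\xi_I$ separately.
\end{proof}

By Chebyshev's inequality, this gives the following.

\begin{lemma}\label{lem:count}
If a property of pairs $(I,r_I)$ holds for $k\ge C$ members of $\cC$ in expectation, then with probability at least $99/100$ it holds for at least $k/3$ cells.
\end{lemma}

\section{Part I: Testing Without Queries}\label{sec:zero}

In all our upper bounds, the hypotheses imply that $\rho n$ exceeds a large constant.

\subsection{Expectation of the Test Statistic}

For a smooth convex function $\Phi$ on $[0,\infty)$, define $\gap(\Phi):=\E\sum_{I\in\cC}(\Phi(x[I])-\Phi(|I|))$. The values $z[I]$ sum to zero over the $n$ arcs of each length, so
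\begin{equation}\label{eq:gap}
 \gap(\Phi)=\rho^2\sum_{\ell=1}^{n-1}\eta^{\ell-1}\sum_{|I|=\ell}\Big(\Phi(\ell+z[I])-\Phi(\ell)-\Phi'(\ell)z[I]\Big).
\end{equation}
Every term of this sum is nonnegative.

\begin{lemma}\label{lem:gap}
Let $L\le1/\rho$ be a positive integer, and suppose $\Phi''\ge\theta$ on $[0,L+1]$. If $\mu$ is far, then $\gap(\Phi)\ge\rho^2nL\theta\eps^2/(4e)$.
\end{lemma}
\begin{proof}
Let $a_\ell$ be the average of $|z[I]|$ over arcs of length $\ell$. Each $z_i$ is the difference of the values of $z$ on the arcs $[i,i+\ell]$ and $(i,i+\ell]$, so $a_\ell+a_{\ell+1}\ge a_1>2\eps$. Considering $\ell=1$ and the pairs $(2,3),(4,5),\dots$, we find at least $L/2$ lengths $\ell\le L$ with $a_\ell\ge\eps$.

Let $H(t):=t^2/2$ for $|t|\le1$, and $H(t):=|t|-1/2$ otherwise. For $\ell\le L$, the bracket in \eqref{eq:gap} is at least $\theta H(z[I])$, by Taylor's formula. Since $H$ is even and convex, the inner sum is at least $n\theta H(a_\ell)$. This is at least $n\theta\eps^2/2$ when $a_\ell\ge\eps$.
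\end{proof}

Write $U(\lambda)$ for the gap of $\Phi(t)=e^{-\lambda t}$. For $\lambda\le1$ and far $\mu$, the lemma with $L=\lfloor1/\max\{\rho,\lambda\}\rfloor$ and $\theta=\lambda^2/e^2$ gives
\begin{equation}\label{eq:U}
 U(\lambda)\gtrsim\frac{\rho^2n\lambda^2\eps^2}{\max\{\rho,\lambda\}}.
\end{equation}
Also, for every $\mu$ and $\lambda$,
\begin{equation}\label{eq:light}
 \E\sum_{I\in\cC}e^{-\lambda x[I]}\le\rho^2n\sum_{\ell\ge1}e^{-\lambda\ell}+U(\lambda)\le\frac{\rho^2n}{\lambda}+U(\lambda).
\end{equation}

\subsection{Concentration of the Test Statistic}

Let $Z$ be the number of distinct labels in the sample.

\begin{lemma}\label{lem:distinct}
There is a constant $K_0$ and, for each $\lambda$, an oblivious test $\textsc{Distinct}(\lambda)$ at rate $\lambda$ that accepts $\nu$ and rejects every $\mu$ with $U(\lambda)\ge K_0\sqrt{\rho n}$, with error at most $1/100$.
\end{lemma}
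\begin{proof}
Let $Z':=|\{I\in\cC:X_I\ge1\}|$, so that $|Z-Z'|\le3$. We have $\E_\mu Z'=\E_\nu Z'-U(\lambda)$, and $\Var Z'\le6\rho n$ by Lemma~\ref{lem:var}. Reject if $Z<\E_\nu Z'-K_0\sqrt{\rho n}/2$, and apply Chebyshev's inequality.
\end{proof}

Fix a constant $K$ much larger than $K_0$, and put $\lambda_0:=KM/n=K/\sqrt{\rho^3\eps^4n}$.

\begin{proposition}\label{prop:sparse}
If $\lambda_0\le1$, then $m_\obl=O(M)$.
\end{proposition}
\begin{proof}
Sample at rate $\lambda_0$. If $\lambda_0\ge\rho$, then \eqref{eq:U} gives $U(\lambda_0)\gtrsim K\sqrt{\rho n}$ for far $\mu$, and Lemma~\ref{lem:distinct} applies.

Suppose $\lambda_0<\rho$. Let $Y$ be the number of samples minus $Z$. We first show that, for every $\mu$,
\begin{equation}\label{eq:self}
 \Var Y\lesssim\E Y+1.
\end{equation}
Call a pair $(i,j)$ of distinct sampled vertices a \emph{link} if the clockwise path from $i$ to $j$ has no cut edge and no other sampled vertex. Up to an additive error of $1$, $Y$ equals $\sum_i(T_i-1)^+$ plus the number of links. Link events on vertex-disjoint paths are independent, and each link meets at most two others. By Lemma~\ref{lem:var}, the number of links has variance at most three times its mean. For $T\sim\Poi(t)$, the variable $(T-1)^+$ has variance at most $\min\{t,t^2\}$ and mean $\Omega(\min\{t,t^2\})$. This proves \eqref{eq:self}.

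By \eqref{eq:U}, a far $\mu$ has $U(\lambda_0)\ge\Delta:=cK^2/(\rho\eps)^2$. Since $Y$ is at most the number of colliding pairs, and the cell of a given vertex has expected size at most $2/\rho$,
\[
 \E_\nu Y\le\lambda_0^2n/\rho=K^2/(\rho\eps)^4\lesssim\Delta^2/K^2.
\]
Moreover $|\E_\mu Y-\E_\nu Y-U(\lambda_0)|\le6$, so \eqref{eq:self} gives $\Var_\mu Y\lesssim\Delta^2/K^2+U(\lambda_0)+1$. Reject if $Y>\E_\nu Y+\Delta/2$. By Chebyshev's inequality, the error is $O(1/K^2)$.
\end{proof}

\subsection{Testing with More Than $n$ Samples}

\begin{proposition}\label{prop:dense}
If $\rho^3\eps^2n\ge C$, then $m_\obl=O(n+\sqrt n/(\rho\eps^2))$.
\end{proposition}
\begin{proof}
Let $\lambda:=100+K/(\rho\eps^2\sqrt n)$, $\Delta:=\rho^2\eps^2n$ and $\omega:=1+2\pi\mathrm i$. Define
\[
 f(k):=(1-1/\lambda)^k-\operatorname{Re}\,(1-\omega/\lambda)^k,\qquad F(t):=e^{-t}(1-\cos2\pi t).
\]
Then $f(0)=0$, $|f|\le2$, and $\E f(X)=F(t)$ for $X\sim\Poi(\lambda t)$. The tester rejects if $\textsc{Distinct}(1)$ rejects, or if a sample at rate $\lambda$ has $\sum f(X_I)>\Delta/2$, where the sum is over the observed labels. By Lemma~\ref{lem:distinct}, we need only analyze the second step when
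\[
 U(1)<K_0\sqrt{\rho n}\le\rho^2\eps n/15.
\]

\textbf{Expectation.} Let $\Delta_\mu:=\E\sum_{I\in\cC}F(x[I])$. Since $F$ vanishes on the integers, $\Delta_\nu=0$. Suppose $\mu$ is far. We have $e^{-t}-1+t\ge|t|/5$ for $|t|\ge1/2$, so the terms of \eqref{eq:gap} with $\ell=1$ give
\[
 \sum_{|z_i|>1/2}|z_i|\le5e\,U(1)/\rho^2\le\eps n.
\]
Therefore $\sum_{|z_i|\le1/2}|z_i|\ge\eps n$, and $\sum_{|z_i|\le1/2}z_i^2\ge\eps^2n$ by Cauchy--Schwarz. Since $F\ge0$, and $F(1+t)\ge t^2$ for $|t|\le1/2$, the singleton arcs alone give $\Delta_\mu\ge\Delta$.

\textbf{Variance.} For $X\sim\Poi(\lambda t)$ and complex $\alpha,\beta$, we have $\E[(1-\alpha/\lambda)^X(1-\beta/\lambda)^X]=e^{-\alpha t-\beta t+\alpha\beta t/\lambda}$. Expanding $e^{\alpha\beta t/\lambda}$ and using bilinearity gives
\[
 \E f(X)^2=\sum_{j\ge0}\frac{(t/\lambda)^j}{j!}F^{(j)}(t)^2.
\]
Since $F\le2$ and $F'(t)^2\lesssim e^{-t}F(t)$, the terms with $j\le1$ are $O(F(t))$. Since $F^{(j)}(t)^2\le4\cdot41^je^{-2t}$ and $\lambda\ge100$, the other terms sum to $O(e^{-t}/\lambda^2)$. By Lemma~\ref{lem:var} and \eqref{eq:light},
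\[
 \Var\sum_{I\in\cC}f(X_I)\lesssim\Delta_\mu+\rho^2n/\lambda^2\le\Delta_\mu+\Delta^2/K^2.
\]
The observed statistic is within $6$ of this sum, and $\Delta\ge C$. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Saving a Logarithmic Factor}

\begin{proposition}\label{prop:log}
If $\lambda_0\le1/2$, then $m_\obl=O(M/\log(2+1/(\rho^5\eps^4n)))$.
\end{proposition}
\begin{proof}
Let $d:=\lfloor c\log(\lambda_0/\rho)\rfloor$, and note that $\lambda_0/\rho=K/\sqrt{\rho^5\eps^4n}$. If $d<1$, use Proposition~\ref{prop:sparse}. Otherwise it suffices to test at rate $O(\lambda)$, where $\lambda:=\lambda_0/d$.

Let $P(y):=\sum_{i=0}^d(-1)^i\binom{d+2}{d-i}y^i/i!$ be the Laguerre polynomial $L_d^{(2)}$. We use the identities $L_d^{(2)}=\sum_{k\le d}L_k^{(1)}$ and $\int_0^\infty L_j^{(1)}L_k^{(1)}ye^{-y}\,dy=(k+1)\delta_{jk}$ \cite[\S5.1]{Sze}. They show that $q:=P^2/\binom{d+2}2$ satisfies $\int_0^\infty yq(y)e^{-y}\,dy=1$. On $[0,1/d]$, successive terms of $P$ alternate in sign and shrink by a factor of at least $3$, so $q\gtrsim d^2$ there. Define
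\[
 \Psi(y):=\int_y^\infty(t-y)q(t)e^{-t}\,dt=e^{-y}\sum_kf_k\frac{y^k}{k!},\qquad f_k:=\int_0^\infty tq^{(k)}(t)e^{-t}\,dt.
\]
Then $\Psi''(y)=q(y)e^{-y}\ge0$, $f_0=1$, and $f_k=0$ for $k>2d$. Writing $q=\sum_jq_jy^j/j!$, we have $|q_j|\le2^j4^{d+2}$ and $f_k=\sum_{j\ge k}(j-k+1)q_j$. So $|f_k|\le2^{O(d)}$.

The tester first runs $\textsc{Distinct}(\lambda/2)$, so we may assume $U(\lambda/2)<K_0\sqrt{\rho n}\le\rho^2n$. It then computes $\sum(1-f_{X_I})$ over the labels observed at rate $\lambda$. This is within $2^{O(d)}\le\rho^{-1/2}\le\sqrt{\rho n}$ of $W:=\sum_{I\in\cC}(1-f_{X_I})$.

We have $\E_\nu W-\E_\mu W=\gap(\Phi)$ for $\Phi(t):=\Psi(\lambda t)$, and $\Phi''\gtrsim\lambda_0^2$ on $[0,1/\lambda_0]$. For far $\mu$, Lemma~\ref{lem:gap} with $L=\lfloor1/\lambda_0\rfloor-1$ gives $\gap(\Phi)\gtrsim\rho^2n\lambda_0\eps^2=K\sqrt{\rho n}$. Markov's inequality for $2^{-X_I}$ gives $\bP[X_I\le2d]\le4^de^{-\lambda x[I]/2}$. By Lemma~\ref{lem:var}, \eqref{eq:light} and the choice of $d$,
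\[
 \Var W\lesssim\rho n+2^{O(d)}\rho^2n/\lambda\lesssim\rho n.
\]
So a threshold on the statistic separates the two cases.
\end{proof}

\subsection{Lower Bound for All Zero-Query Testers}

\begin{proposition}\label{prop:lower}
For every $\rho$, we have $m_0=\Omega(\min\{M,\rho n\})$.
\end{proposition}
\begin{proof}
The statement is trivial if $\rho n\le C$, and follows from Proposition~\ref{prop:qlower} if $\rho>1/2$. Assume neither holds. Put $B:=2\lceil1/\rho\rceil$ and $\lambda:=c\min\{M/n,\rho\}$.

\textbf{The instance.} Divide the edges $1,\dots,n-1$ into periods of $6B$ edges, leaving fewer than $6B$ over. In each period, the first $B$ edges are \emph{fences}, and the edges at positions $3B+2,3B+4,\dots,4B$ are \emph{active}. There are at least $n/24$ active edges. Let $\kappa:=25\eps\le1/4$. For each active edge $e$, draw an independent uniform sign $s_e$, and set $z_e=\kappa s_e$ and $z_{e+1}=-\kappa s_e$. Set $z=0$ elsewhere. The resulting $\mu$ is always far.

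\textbf{A more informative view.} Replace each sample point by an independent uniform vertex of its cell. Show the tester these new points in random order, tell it which of them share a cell, and tell it which fences are cut. Labelling every point by the first point in its cell reproduces the true view exactly. So it suffices to bound the distance between the new views.

Condition on the fences, and assume that at least one is cut; this fails with probability $e^{-\Omega(\rho n)}$. The cut fences divide $G$ into paths, which we call \emph{segments}. Under both hypotheses, the views in different segments are independent.

Fix a segment $J$. We may assume it contains an active edge, so $|J|\ge B$. Its view $V$ consists of points $y_1,\dots,y_N$ and their partition into cells. Let $I(y)$ be the cell of $y$, and let $g(y):=z[I(y)]/|I(y)|$. Given the cuts and signs, the points form a Poisson process of intensity $\lambda(1+g)$, and $\sum_{y\in J}g(y)=0$. The likelihood ratio of $V$ is therefore
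\[
 R=\E\Big[\E_s\prod_{a=1}^N(1+g(y_a))\ \Big|\ V\Big].
\]
Here and below, $\E$ is taken under $\nu$, where the points are uniform on $J$ and independent of the cuts.

Call $y$ \emph{near} if $|y-e|\le B$ for some active edge $e$. The first $B-1$ edges on either side of a near vertex lie in $J$ and are not fences. Define $h(y):=1/\min\{|I(y)|,B\}$ if $y$ is near, and $h(y):=1/B$ otherwise. Only cells with an active boundary edge have $g\ne0$, so $|g|\le2\kappa h\le1$. Expanding the product and using $\E_sg=0$, we get
\begin{equation}\label{eq:ratio}
 |R-1|\le4\kappa^2\,2^N\sum_{a<b}\E[h(y_a)h(y_b)\mid V].
\end{equation}

\begin{claim}\label{claim}
Conditional on $N\ge2$, the second moment of $\E[h(y_1)h(y_2)\mid V]$ is $O(N^2/B^4)$.
\end{claim}
\begin{proof}[Proof of claim]
Fix all the points, and assume by symmetry that $y_1\le y_2$. If $y_1$ is near, put
\[
 u:=\min\{B,|\{y\in I(y_1):y\le y_1\}|\},\qquad p:=\min\{B,|I(y_1)\cap[y_1,y_2]|\}.
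\]
Otherwise put $u=p=B$. Define $v$ and $q$ in the mirror-image way from $y_2$. Since $h(y_1)\le1/\max\{u,p\}$ and $h(y_2)\le1/\max\{v,q\}$,
\[
 h(y_1)h(y_2)\le u^{-7/8}\cdot(pq)^{-1/8}\cdot v^{-7/8}.
\]
The three factors depend respectively on the edges left of $y_1$, between $y_1$ and $y_2$, and right of $y_2$. The partition reveals only which gaps between consecutive points contain a cut, and each gap lies in one of these three regions. So the conditional expectation of the right-hand side given $V$ is a product of three independent variables. We bound their second moments.

For the middle factor, note that $\bP[p=j]\le\rho$ when $j<\min\{B,y_2-y_1+1\}$, and likewise for $q$. By Jensen's inequality, the second moment is at most
\begin{equation}\label{eq:mid}
 \E(pq)^{-1/4}\le\tfrac12\E[p^{-1/2}+q^{-1/2}]\lesssim B^{-1/2}+(y_2-y_1+1)^{-1/2}.
\end{equation}

For the left factor, the second moment is at most a constant times
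\begin{equation}\label{eq:left}
 B^{-7/4}+\rho\sum_{a:\,y_a<y_1}(y_1-y_a)^{-3/4}.
\end{equation}
This is clear if $y_1$ is not near. Otherwise, let $0=t_0<\dots<t_k=B-1$ list $0$, $B-1$, and the distances $y_1-y_a$ between them. For each $i$, reveal whether some edge $y_1-j$ with $t_{i-1}<j\le t_i$ is cut. Reveal also all edges further left. This refines the information in $V$ about the left region, so it can only increase the second moment.

We now know either that $u=B$, or which interval $(t_{i-1},t_i]$ contains $u$. The $i$-th interval has probability at most $\rho t_i$. Within it, the conditional probability of $u=j$ is proportional to $\eta^j$, hence within a constant factor of uniform. The conditional mean of $u^{-7/8}$ is then $O(t_i^{-7/8})$. Summing $\rho t_i\cdot t_i^{-7/4}$ over $i$ gives \eqref{eq:left}. The right factor is symmetric.

Finally, average over the points. The sums for the left and right factors involve distinct indices $a\ge3$, and each summand, including the factor $\rho$, has mean $O(\rho|J|^{-3/4})=O(B^{-7/4})$. So, given $y_1$ and $y_2$, the product of these two bounds has mean $O(N^2B^{-7/2})$. The bound \eqref{eq:mid} has mean $O(B^{-1/2})$.
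\end{proof}

By \eqref{eq:ratio}, Cauchy--Schwarz and Claim~\ref{claim}, with $N\sim\Poi(\lambda|J|)$,
\[
 \E(R-1)^2\lesssim\frac{\kappa^4}{B^4}\,\E[N(N-1)8^N]\lesssim\frac{\kappa^4}{B^4}\,\lambda^2|J|^2e^{7\lambda|J|}.
\]
This bounds the KL divergence in $J$, and KL divergence adds over segments. Each period independently contains a cut fence with probability at least $1-e^{-2}$. So the segment containing a given vertex has length more than $tB$ with probability $O(e^{-\Omega(t)})$. Since $\lambda B\le3c$, it follows that $\E\sum_J|J|^2e^{7\lambda|J|}\lesssim nB$. The expected total divergence is thus $O(\eps^4\lambda^2\rho^3n)=O(c^2)$. Pinsker's inequality completes the proof.
\end{proof}

\subsection{Lower Bounds for Oblivious Testers}

We describe distributions by marks on the circle or line segment $[0,n]$. Let $n'$ be the number of edges of $G$, and call $1,\dots,n'$ \emph{sites}. Place $k_t\in\{0,1,2\}$ marks at a common position within $1/2$ of site $t$, where $\sum_tk_t=n'$. The $i$-th mark stands for edge $i$, and $x_i$ is the distance from mark $i-1$ to mark $i$. On the path, marks $0$ and $n$ are the ends of the segment. One mark exactly at each site gives $\nu$.

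Let $S$ be the set of sites with at least one cut mark. The view of an oblivious tester is determined by the numbers of points of a rate-$\lambda$ Poisson process that fall between consecutive positions of $S$.

\begin{lemma}\label{lem:shuffle}
Let $\rho\le1/2$, and take a set of at least $n/3$ sites. Assign to them, in uniformly random order, $j_0$ multiplicities equal to $0$, $j_2$ equal to $2$, and the rest, at least half, equal to $1$. On these sites, the law of $S$ is within TV distance $O\big((\rho|j_0-j_2|+\rho^2j_2)/\sqrt{\rho n}\big)$ of its law under $\nu$.
\end{lemma}
\begin{proof}
Both sets are uniform given their size, so we compare sizes. These are $V+V_1$ under $\nu$, and $V+V_2-W$ otherwise. Here $V$ is a binomial with $\Omega(n)$ trials, independent of the other variables; $V_1\sim\Bin(j_0+j_2,\rho)$; $V_2\sim\Bin(2j_2,\rho)$; and $W$ counts the sites with two cut marks. We can couple these so that $\E|V_1-V_2+W|\le\rho|j_0-j_2|+\rho^2j_2$. By unimodality, the TV distance between $V$ and $V+1$ is the largest atom of $V$, which is $O(1/\sqrt{\rho n})$.
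\end{proof}

\begin{proposition}\label{prop:oblimp}
If $\rho\le1/2$ and $\rho^3\eps^2n\le c$, then $m_\obl=\infty$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:shuffle} to all sites, with $j_0=j_2=\lfloor\eps n\rfloor+1$ and every mark exactly at its site. Then $j_2$ vertices have mass zero, so $\mu$ is far. At every rate, the views are within distance $O(\sqrt{\rho^3\eps^2n})$.
\end{proof}

For the next bound, let $a$ be a large constant, $d:=\lceil\log n\rceil$ and $\kappa:=6\eps$. Let $\Lambda$ be the least even integer that is at least $d^a\max\{1,\sqrt{\rho^3\eps^4n}\}$. Exponents written $O(1)$ do not depend on $a$. Identify a $k$-subset of $[\Lambda]$ with an increasing tuple in the simplex
\[
 \Sigma_k:=\{t\in\mathbb R^k:1/2\le t_1\le\dots\le t_k\le\Lambda+1/2\}.
\]
For a polynomial $\Pi$, write $\|\Pi\|:=\max_{\Sigma_k}|\Pi|$ and $\overline\Pi(t):=\E_s\Pi(t+\kappa s)$, where $s$ is a uniform sign vector.

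\begin{lemma}\label{lem:poly}
Let $\delta:=2^{13}\kappa^2d^{18}/\Lambda^2$. For $1\le k\le d$ and every $k$-variate polynomial $\Pi$ of degree at most $d$,
\begin{equation}\label{eq:poly}
 \max_{|A|=k}|\overline\Pi(A)-\Pi(A)|\le\frac{8\kappa^2d^8}{\Lambda^2}\|\Pi\|,\qquad
 \sum_{|A|=k}|\Pi(A)|\ge\frac12\Big(\frac{\Lambda}{16d^5}\Big)^k\|\Pi\|.
\end{equation}
For $k\in\{1,2\}$ there are numbers $|\alpha_A|\le\delta$, independent of $\Pi$, such that
\begin{equation}\label{eq:match}
 \sum_{|A|=k}(1+\alpha_A)\overline\Pi(A)=\sum_{|A|=k}\Pi(A).
\end{equation}
\end{lemma}
\begin{proof}
On a convex body of minimal width $w$, a polynomial of degree $d$ satisfies $\max\|\nabla\Pi\|_2\le(4d^2/w)\max|\Pi|$ \cite{Wil74}. Since $\Sigma_k$ contains an axis-parallel cube of side $\Lambda/k$, we get $\|\partial_j\Pi\|\le4d^3\|\Pi\|/\Lambda$. Apply this twice in Taylor's formula, whose linear term has mean zero. This gives the first inequality.

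For the second, shrink $\Sigma_k$ towards a maximizer of $|\Pi|$ by the factor $1/(8d^4)$. By the derivative bound, $|\Pi|\ge\|\Pi\|/2$ on the smaller simplex. That simplex contains a cube of side $\Lambda/(8d^5)$, whose interior has at least $(\Lambda/16d^5)^k$ integer points, all with distinct coordinates.

For $k\le2$, \eqref{eq:poly} gives $\sum_A|\overline\Pi-\Pi|\le\frac\delta2\sum_A|\Pi|\le\delta\sum_A|\overline\Pi|$. So $(\overline\Pi(A))_A\mapsto\sum_A(\Pi(A)-\overline\Pi(A))$ is a well-defined linear functional of norm at most $\delta$ on a subspace of $\ell_1$. Its Hahn--Banach extension is the vector $\alpha$.
\end{proof}

\begin{proposition}\label{prop:obllower}
For every $\rho$, we have $m_\obl\ge\min\{M,n\}/\mathrm{polylog}(n)$.
\end{proposition}
\begin{proof}
Note that $n/\Lambda=\Theta(\min\{M,n\}/d^a)$. If $\rho\Lambda>d^{-a}$, then $\rho n>n/(d^a\Lambda)$ and Proposition~\ref{prop:lower} suffices. So assume $\rho\Lambda\le d^{-a}$, and take the rate $\lambda:=1/\Lambda$. Put $b:=\Lambda\delta=o(1)$.

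\textbf{The instance.} Form $\lfloor n/(2\Lambda)\rfloor$ consecutive \emph{blocks} of $\Lambda$ sites. The remaining sites are the \emph{reservoir}. Identify each block with $[\Lambda]$, and let
\[
 \gamma_{tt'}:=1+\alpha_{\{t,t'\}}-(1+\alpha_{\{t\}})(1+\alpha_{\{t'\}}),\qquad\text{so that }|\gamma_{tt'}|\le4\delta.
\]
Do the following independently in each block.
\begin{enumerate}
\item Draw a uniform perfect matching of $[\Lambda]$. Independently for each matched pair $\{t,t'\}$, with probability $16(\Lambda-1)|\gamma_{tt'}|$ set $(\zeta_t,\zeta_{t'})=\pm\frac14(1,\operatorname{sgn}\gamma_{tt'})$ with a uniform sign. Otherwise set both to $0$. Put $\theta_t:=\alpha_{\{t\}}+\zeta_t$.
\item Independently for each $t$: if $\theta_t<0$, set $k_t=0$ with probability $|\theta_t|$; if $\theta_t>0$, set $k_t=2$ with probability $\theta_t/\eta$. In all other cases set $k_t=1$.
\item Put the $k_t$ marks at $t+\kappa s_t$, with independent uniform signs $s_t$.
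\end{enumerate}
Let $\mathcal E$ be the sum of $k_t-1$ over all blocks. To make the total number of marks $n'$, give $|\mathcal E|$ uniformly random reservoir sites multiplicity $0$ (if $\mathcal E>0$) or $2$ (if $\mathcal E<0$), and the others multiplicity $1$. Reservoir marks lie exactly at their sites.

In a block, $\bP[k_t\ne1]\lesssim b=o(1)$. So, with probability $1-o(1)$, we have $|\mathcal E|=o(n)$, and at least $n/5$ pairs of adjacent block sites both carry marks and have opposite signs. Each such pair gives a vertex with $|z_i|=2\kappa$. Thus $\mu$ is well defined and far with probability $1-o(1)$, which is enough.

\textbf{The reservoir.} In a block, $\E[k_t-1]=\E\theta_t+\rho\,\bP[k_t=2]$, and $\sum_t\E\theta_t=0$ by \eqref{eq:match} with $\Pi=1$. So $|\E\mathcal E|\lesssim\rho bn$. Independence of the blocks and Cauchy--Schwarz give $\Var\mathcal E\lesssim n\Lambda b$. By Lemma~\ref{lem:shuffle}, applied conditionally on the blocks, the reservoir contributes TV distance at most $o(1)$ plus a constant times
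\[
 \sqrt{\rho/n}\;\E|\mathcal E|\lesssim b\sqrt{\rho^3n}+\sqrt{\rho\Lambda b}\le d^{O(1)-a}=o(1).
\]

\textbf{The blocks.} Given $\theta$, the sites of a block belong to $S$ independently, with probabilities $\rho(1+\theta_t)$. Since $\E\zeta_t=0$ and $\E\zeta_t\zeta_{t'}=\gamma_{tt'}$,
\begin{equation}\label{eq:incl}
 \bP[A\subseteq S]=\rho^{|A|}\,\E\prod_{t\in A}(1+\alpha_{\{t\}}+\zeta_t)=
 \begin{cases}\rho^{|A|}(1+\alpha_A)&\text{if }|A|\in\{1,2\},\\ \rho^{|A|}(1+O(3^{|A|}\delta))&\text{for all }A.\end{cases}
\end{equation}
To see the second line, expand the product. For nonempty $A'$, the product $\prod_{t\in A'}\zeta_t$ averages to zero over the signs, unless the first element $t$ of $A'$ is matched inside $A'$ and $\zeta_t\ne0$. That event has probability $O(|A'|\delta)$, and the product is at most $4^{-|A'|}$ in absolute value. So every term of the expansion other than $1$ has mean $O(\delta)$.

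The \emph{word} of a block is the list of Poisson counts in the parts into which the positions of $S$ divide $[1/2,\Lambda+1/2]$. Let $P_0$ and $P_1$ be its laws under $\nu$ and under our instance. Consider a word $w$ with $k+1\le d+1$ parts and at most $d$ points. Given the $k$ positions, its probability is a polynomial $\Pi$ of degree at most $d$ in those positions, with $0\le\Pi\le1$ on $\Sigma_k$. By inclusion--exclusion,
\[
 P_1(w)=\sum_{j\ge k}(-1)^{j-k}\sum_{|A|=j}\bP[A\subseteq S]\sum_{A'\subseteq A,\,|A'|=k}\overline\Pi(A').
\]
The same formula gives $P_0(w)$, with $\rho^j$ and $\Pi$ in place of $\bP[A\subseteq S]$ and $\overline\Pi$. The terms with $j\le2$ agree exactly, by \eqref{eq:incl} and by \eqref{eq:match} applied to the polynomial $A\mapsto\sum_{A'}\Pi(A')$. Using \eqref{eq:poly} and \eqref{eq:incl} for the rest, and $\eta^\Lambda\ge1/2$, we obtain
\[
 |P_1(w)-P_0(w)|\lesssim\delta(6\rho\Lambda)^{\max\{k,3\}}\|\Pi\|,\qquad
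 P_0(w)\gtrsim\Big(\frac{\rho\Lambda}{16d^5}\Big)^k\|\Pi\|.
\]
There are at most $(d+1)^{k+1}$ such words for each $k$. Since $\rho\Lambda\le d^{-a}$, the sum of $(P_1(w)-P_0(w))^2/P_0(w)$ over all of them is at most $\delta^2(\rho\Lambda)^3d^{O(1)}$. The remaining words have probability $O(1/d!)=o(1/n)$ under both laws. Squared Hellinger distance is subadditive over independent blocks, so for all the words together it is at most
\[
 \frac n\Lambda\,\delta^2(\rho\Lambda)^3d^{O(1)}+o(1)\le\frac{\rho^3\eps^4n\,d^{O(1)}}{\Lambda^2}+o(1)=o(1).
\]
The tester's view is determined by the words, the reservoir's part of $S$, and the Poisson points outside the blocks. So the two views are within distance $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:obl}]
Suppose $\rho^3\eps^2n\ge C$. If $\lambda_0\le1$, then $M^*=M$ and Proposition~\ref{prop:sparse} applies. Otherwise $n+\sqrt n/(\rho\eps^2)=O(M^*)$ and Proposition~\ref{prop:dense} applies. So $m_\obl=O(M^*)$. The lower bound in the first item of Theorem~\ref{thm:obl} combines Propositions~\ref{prop:obllower} and~\ref{prop:qlower}. The other two items are Propositions~\ref{prop:oblimp} and~\ref{prop:log}.

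If $\rho\ge(\eps^4n)^{-1/5}$, then $\rho^3\eps^2n\ge n^{2/5}\ge C$ and $M\le\rho n$. Theorem~\ref{thm:main} follows from the upper bound just proved and Proposition~\ref{prop:lower}.
\end{proof}

\subsection{The Smallest Resolution}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}, upper bound]
By Theorem~\ref{thm:obl}, we may assume $\rho\le1/2$. Let $x^*$ be $n$ times the distribution of labels. Define the $n$-periodic sequences $D_e:=\sum_{i=1}^e(x_i-1)$ and $D^*_e:=\sum_{i=1}^e(x^*_i-1)$. They have the same increment over each cell, so $D^*-D$ takes a single value $h$ on all cell boundaries. For a cell $(a,b]$ with label $r$,
\begin{equation}\label{eq:D}
 D^*_{r-1}=h+D_a-(r-1-a),\qquad D^*_r=h+D_b+(b-r).
\end{equation}

By the Dvoretzky--Kiefer--Wolfowitz inequality, $O(n^2/\eps^2)$ samples give empirical estimates $\widehat D_e$ of all the $D^*_e$ to within $\eps/10$, with probability $99/100$. On this event, every cell with $x[I]\ge1/2$ is observed. The tester rejects if $\textsc{Distinct}(\rho)$ rejects, or if observed labels $r,r'$ satisfy $\widehat D_{r-1}-\widehat D_{r'}>\eps/4$.

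\textbf{Completeness.} Under $\nu$ we have $D=0$, so $D^*_{r-1}\le h\le D^*_{r'}$ for all labels $r,r'$.

\textbf{Soundness.} If $\mu$ is far, at least $\eps n/2$ vertices have $x_i\le1-\eps/2$. Partition them into \emph{pieces}: the maximal cyclic runs of vertices with $x_i<1/2$, and the remaining vertices taken singly.

Suppose pieces longer than $1/\rho$ cover at least $\eps n/4$ vertices. For each $\ell\le1/(2\rho)$, at least $\eps n/8$ arcs of length $\ell$ then have $z[I]\le-\ell/2$. By \eqref{eq:gap},
\[
 U(\rho)\gtrsim\rho^2\eps n\sum_{\ell\le1/(2\rho)}(\rho\ell)^2\gtrsim\rho\eps n\ge\sqrt{C\rho n},
\]
so $\textsc{Distinct}(\rho)$ rejects.

Otherwise, the \emph{short} pieces, of length at most $1/\rho$, cover at least $\eps n/4$ vertices. Interpolate $D$ linearly, and let the \emph{level} of a piece $(p,p+g]$ be $D_{p+g/2}$. Choose a weighted median $t$, so that the short pieces of level at least $t$, and those of level at most $t$, each cover at least $\eps n/8$ vertices. Call an arc $I=(a,b]$ with label $r$ \emph{high} if $x[I]\ge1/2$ and $D_a-(r-1-a)\ge t+\eps/4$.

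For a short piece $(p,p+g]$ of level at least $t$, every choice with
\[
 0\le a-p\le g/8,\qquad0\le r-1-a\le g/8,\qquad g<b-a\le4/\rho
\]
is high. If the piece is a single vertex with $x_i\ge1/2$, this is immediate. If it is a run, the arc contains the vertex after the run, and $D_a-(r-1-a)\ge t+3g/16-g/8\ge t+\eps/4$. The expected number of these choices realized in $\cC$ is at least
\[
 (g/8)^2\sum_{g<\ell\le4/\rho}\frac{\rho^2\eta^{\ell-1}}\ell\gtrsim\rho^2g^2\log\frac2{\rho g}\ge\rho^2g\log\frac2\rho.
\]
The last step uses the concavity of $g\log(2/(\rho g))$ on $[1,1/\rho]$. Different pieces give different arcs, so the total expectation is $\Omega(\rho^2\log(2/\rho)\eps n)$. By Lemma~\ref{lem:count}, some cell is high with probability $99/100$.

Symmetrically, some cell $(a',b']$ with $x[(a',b']]\ge1/2$ has a label $r'$ with $D_{b'}+(b'-r')\le t-\eps/4$. By \eqref{eq:D}, $D^*_{r-1}-D^*_{r'}\ge\eps/2$, and the tester rejects.
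\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}, lower bound]
Take $k:=\lfloor\eps n\rfloor+1$ disjoint triples of consecutive vertices in the middle third of $[n]$. In each triple, move all the mass of the middle vertex to a uniformly random neighbour. The resulting $\mu$ is far.

We couple this experiment with the uniform one. Use the same cuts in both, except in triples where exactly one of the two inner edges is cut. In such a triple, move the mass to the neighbour that shares a cell with the middle vertex in the uniform experiment, and use a fresh coin to choose which inner edge is cut in the other experiment. Both marginals are correct.

Except with probability $k\rho^2$, no triple has both inner edges cut. The cells then correspond in pairs $I,I'$ of equal mass, and $|I\triangle I'|$ is at most the number of boundary edges of $I$ that are inner edges of triples. Their labels can be coupled to agree except with probability $|I\triangle I'|/|I|$. Given that an inner edge is cut, the cell on either side has
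\[
 \E[1/|I|]\le\sum_{\ell\ge1}\rho\eta^{\ell-1}/\ell+O(1/n)\lesssim\rho\log(2/\rho)+1/n.
\]
So the two distributions of labels are identical except with probability $O(\rho^2\log(2/\rho)\eps n+\rho)$. Since $\eps n\ge1$, this is $O(\sqrt c)$, and no number of samples suffices.
\end{proof}

\section{Part II: Testing With Queries}\label{sec:queries}

Put $\ell_0:=\max\{1,1/(\rho^2n)\}$ and $k_0:=\rho^2n\ell_0\ge1$. Typically the shortest cells have length about $\ell_0$, and there are about $k_0$ of them. The bound in Theorem~\ref{thm:queries} is $\Theta(\lambda_1n)$, where
\[
 \lambda_1:=\frac{\ell_0}{\eps^2\sqrt{k_0}}.
\]
The theorem follows from Propositions~\ref{prop:qupper} and~\ref{prop:qlower}.

\subsection{Upper Bound}

Give each cell $I$ the weight $w_I:=\min\{1,(\ell_0/|I|)^{5/3}\}$. Summing over cells, put
\[
 \Delta:=\sum_Iw_Iz[I]^2,\qquad\sigma^2:=\sum_Iw_I^2|I|^2.
\]

\begin{lemma}\label{lem:signal}
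Suppose $\rho\eps n\ge C$. With probability at least $98/100$, we have $\sigma\lesssim\ell_0\sqrt{k_0}$ and, if $\mu$ is far, $\Delta\ge\Delta_0:=c\eps^2k_0$.
\end{lemma}
\begin{proof}
We have $\E\sigma^2\le2\ell_0^2+\rho^2n\sum_\ell\min\{\ell^2,\ell_0^{10/3}\ell^{-4/3}\}\lesssim k_0\ell_0^2$. Markov's inequality gives the first statement.

For $f\in(0,1]$, let $a(f)$ be the $\lceil fn\rceil$-th largest of the numbers $(-z_i)^+$. Then $a(f)\le1$ and $\int_0^1a(f)\,df>\eps$, so $\int_{\eps/2}^1a(f)\,df>\eps/2$. Since $\int_0^1f^{-5/6}\,df=6$, there is an $f\in[\eps/2,1]$ with $a:=a(f)\ge\eps f^{-5/6}/12$.

Let $N_\ell$ count the arcs of length $\ell$ with $|z[I]|\ge a/2$. As in Lemma~\ref{lem:gap}, $N_1\ge fn$ and $N_\ell+N_{\ell+1}\ge fn$. Let $L:=\lceil K_1/(\rho^2fn)\rceil$ for a large constant $K_1$. If $C\ge4K_1$, then $L\le1/\rho$. So $\cC$ contains in expectation at least $\rho^2fnL/(2e)\ge K_1/(2e)$ such arcs of length at most $L$. By Lemma~\ref{lem:count}, with probability $99/100$,
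\[
 \Delta\gtrsim a^2\rho^2fnL\cdot\min\{1,(\ell_0/L)^{5/3}\}.
\]
If $L=1$, then $\ell_0=1$ and this is $a^2fk_0\gtrsim\eps^2k_0$. Otherwise $\ell_0\le L\le2K_1\ell_0/(k_0f)$, and we get $\Delta\gtrsim a^2(k_0f)^{5/3}\gtrsim\eps^2k_0$.
\end{proof}

\begin{proposition}\label{prop:qupper}
If $\rho\eps n\ge C$, there is a tester using $O(\lambda_1n)$ samples and $O(\rho n\log n)$ queries.
\end{proposition}
\begin{proof}
As in \cite{FH24}, the tester first learns the clustering. With probability $99/100$ there are $O(\rho n)$ cells, none longer than $n/4$. Doubling and binary search then find each cell with $O(\log n)$ queries. The tester rejects if it exceeds its query budget.

Next it samples at rate $\lambda:=K_2\lambda_1$, for a large constant $K_2$, and rejects if
\[
 Q:=\sum_Iw_I\big((X_I-\lambda|I|)^2-X_I\big)>\lambda^2\Delta_0/2.
\]
Fix a clustering as in Lemma~\ref{lem:signal}. Then $\E Q=\lambda^2\Delta$. Using $w_I\le1$ and $w_I|I|\le\sigma$,
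\[
 \Var Q=\sum_Iw_I^2\big(2\lambda^2x[I]^2+4\lambda^3x[I]z[I]^2\big)\lesssim\lambda^2(\sigma^2+\Delta)+\lambda^3(\sigma\Delta+\Delta^{3/2}).
\]
Our parameters satisfy $\lambda\Delta_0\gtrsim K_2\sigma$ and $\lambda^2\Delta_0\gtrsim K_2^2$. Hence $\Var Q\lesssim(\lambda^2\max\{\Delta,\Delta_0\})^2/K_2$. Chebyshev's inequality separates $\Delta=0$ from $\Delta\ge\Delta_0$.
\end{proof}

\subsection{Lower Bound}

\begin{proposition}\label{prop:qlower}
For every $\rho$, we have $m_Q=\Omega(\lambda_1n)$. If $\rho\eps n\le1/10$, then $m_Q=\infty$.
\end{proposition}
\begin{proof}
Give the tester the whole clustering. First suppose $\rho\eps n\le1/10$. On each of $\lfloor\eps n\rfloor+1\le2\eps n$ disjoint edges, move all the mass of one endpoint to the other. The result is far. With probability at least $4/5$, none of these edges is cut, and every cell has the same mass as under $\nu$.

Now suppose $\rho\eps n>1/10$, so that $\rho n\ge1$. For each odd $e<n$, set $z_e=3\eps s_e=-z_{e+1}$, with independent uniform signs. This $\mu$ is far. For a cell $I$ we have $z[I]=3\eps\langle b_I,s\rangle$, where $b_I$ has at most two nonzero entries, each $\pm1$, and each coordinate is used by at most two cells. So $A:=\sum_Ib_Ib_I^\top/|I|$ satisfies $\|A\|_F^2\le8\sum_{I\ne[n]}|I|^{-2}$.

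The expected number of cells of each length $\ell<n$ is at most $\rho^2n+2\rho\le3\rho^2n$. Hence, with probability at least $97/100$, no cell has length at most $\ell_0/100$. The longer cells contribute $O(\rho^2n/\ell_0)$ to $\sum_I|I|^{-2}$ in expectation. So $\|A\|_F\lesssim\sqrt{k_0}/\ell_0$ with probability at least $9/10$.

Fix such a clustering, take the rate $\lambda:=c\lambda_1$, and put $\tau:=9\eps^2\lambda$. Then $\tau\|A\|_F=O(c)$. Let $s'$ be an independent copy of $s$. The $\chi^2$-divergence between the two views satisfies
\[
 1+\chi^2=\E_{s,s'}\exp\Big(\lambda\sum_I\frac{z[I]z'[I]}{|I|}\Big)=\E\,e^{\tau s^\top As'}.
\]
Since $\cosh t\le e^{t^2/2}$, replacing $s$ and then $s'$ by standard Gaussian vectors can only increase this expectation. Therefore
\[
 1+\chi^2\le\det(\mathrm{Id}-\tau^2A^2)^{-1/2}\le(1-\tau^2\|A\|_F^2)^{-1/2}=1+O(c^2).
\]
The TV distance between the views is at most $1/10+O(c)\le1/4$.
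\end{proof}

\end{document}
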